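\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cn}{\mathcal{C}_n}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Entropic Inequalities on Cycles and Intervals on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fritz and Chaves have shown that a partial polymatroid on the $n$-cycle extends to a polymatroid if and only if it satisfies the $n$ inequalities of Braunstein and Caves. Their proof reduces to integer values and then runs an induction with four cases. Here we write down an extension directly. We cut the cycle at an edge of least mutual information and represent the variables by overlapping intervals on a line, together with one interval common to all. The inequality belonging to the cut edge then says exactly that the first interval ends before the last one begins. The extension is the entropy function of finite random variables, so we also recover the absence of non-Shannon-type inequalities on cycles.
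\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Our proof answers a question about marginals with a picture from elementary information theory. We describe the question first and the picture second.

\subsection*{Marginal problems on a cycle.}
Suppose that $n$ people sit at a round table, that person $j$ holds a random variable $A_j$, and that only neighbors can compare their outcomes. They report to you the entropies $H(A_j)$ and $H(A_jA_{j+1})$, and nothing else. Can you tell whether these $2n$ numbers might come from one joint distribution?

There is an easy test. Walking around the table from $1$ to $n$ and applying the chain rule gives
\begin{equation}
\label{bc}
H(A_1A_n)\leq H(A_1)+H(A_2|A_1)+\ldots+H(A_n|A_{n-1}),
\end{equation}
and the walk may start at any seat. These inequalities are due to Braunstein and Caves~\cite{BC}. Fritz and Chaves~\cite[Prop.~5.1]{FC} have proved that nothing else needs to be tested, apart from the basic inequalities for each pair of neighbors. See~\cite{CF,Chaves} for uses of this theorem in quantum contextuality.

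To our knowledge, the proof in~\cite{FC} has remained the only one in the literature. It passes to integer points on the extremal rays of the cone defined by the inequalities, and then inducts on the sum of all values by subtracting polymatroids of rank one. The choice of what to subtract splits into four cases, in each of which all the inequalities have to be checked again. The analogous problem for probabilities of binary variables is treated in~\cite{Fine,AQB,HM}.

\subsection*{Entropy as length.}
Now think of a tape filled with independent fair bits, and let each person look at it through a window. The entropy of any group of people is the length of tape covered by their windows, and the mutual information of two people is the length of their overlap. So you can try to explain the reported numbers by placing windows one after another, each with the right width and the right overlap with its predecessor. The only difficulty is to close the cycle, since the last window must also have the right overlap with the first. We will see that this difficulty disappears once the smallest of the $n$ overlaps is set aside as a piece of tape visible to everybody.

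The ingredients of this picture are well known. The correspondence between entropies and measures of sets is developed in~\cite{Yeung91}. Building blocks shared by consecutive variables describe the entropies of Markov chains~\cite{KY} and of line-like causal structures~\cite{WC}. Ke and Chen~\cite{KC} have recently studied polymatroids with the Markov property on paths, cycles and other graphs; there the polymatroid is given on all subsets from the start. Finding sets with prescribed measures and pairwise overlaps is also a standard problem in the theory of cuts~\cite{DL}, and the sets needed here could be obtained from Seymour's description~\cite{Seymour} of the cut cone of a graph without $K_5$ minor, applied to a wheel. We use none of these results.

The closest earlier argument is that of~\cite{FC} itself. Its first case subtracts one unit of information common to all variables, and our common piece of tape performs all such subtractions at once. What is new is that the rest of the extension can be given in closed form.

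\subsection{Contributions and structure of this paper.}
Section~\ref{polymatroids} recalls the definitions and the standard fact that lengths of unions form an entropic polymatroid. In section~\ref{ncycle}, we prove the theorem of Fritz and Chaves for all $n\geq 3$ and all real values, with no reduction to extremal rays, no induction on the rank and no case distinction. We then deduce their corollary on non-Shannon-type inequalities, and note that the same windows attain their bound on correlations in stationary processes. Section~\ref{conclusion} indicates the limits of the method.

\subsection{Notation and conventions.}
We put $[n]=\{1,\ldots,n\}$, and indices on the cycle are read modulo $n$. For a set function $f$, we abbreviate $f(\{j\})$ to $f(j)$ and $f(\{j,k\})$ to $f(j,k)$. Entropy is measured in bits, and $A_S$ stands for the tuple $(A_j)_{j\in S}$. Intervals $[a,b)$ are bounded and may be empty. The total length of a finite union of intervals $Y$ is $|Y|$.

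\section{Polymatroids and unions of intervals}
\label{polymatroids}

We follow the terminology of~\cite{FC}. The \emph{$n$-cycle marginal scenario} $\Cn$ consists of the empty set, the singletons $\{j\}$ and the edges $\{j,j+1\}$ for $j\in[n]$.

\begin{defn}
A \emph{polymatroid} is a function $F:2^{[n]}\to\R$ obeying the \emph{basic inequalities}
\[
F(\emptyset)=0,\qquad F(S)\leq F(S\cup T),\qquad F(S\cup T)+F(S\cap T)\leq F(S)+F(T)
\]
for all $S,T\subseteq[n]$. A \emph{partial polymatroid} on $\Cn$ is a function $f:\Cn\to\R$ obeying them whenever $S\cup T\in\Cn$. It is \emph{non-contextual} if it is the restriction of a polymatroid.
\end{defn}

A polymatroid is \emph{entropic} if it has the form $S\mapsto H(A_S)$ for jointly distributed random variables $A_1,\ldots,A_n$. A linear inequality is \emph{Shannon-type} if it is a non-negative combination of basic inequalities. By Farkas' lemma, this is the same as being valid for all polymatroids.

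\begin{lem}
\label{length}
Let $Y_1,\ldots,Y_n\subseteq\R$ be finite unions of intervals, and put $Y_S=\bigcup_{j\in S}Y_j$. Then $F(S)=|Y_S|$ is a polymatroid. Moreover, it is the entropy function of random variables with finitely many outcomes.
\end{lem}

\begin{proof}
Clearly $F$ is monotone and $F(\emptyset)=0$. Since $Y_{S\cup T}=Y_S\cup Y_T$ and $Y_{S\cap T}\subseteq Y_S\cap Y_T$,
\[
F(S\cup T)+F(S\cap T)\leq |Y_S\cup Y_T|+|Y_S\cap Y_T|=F(S)+F(T).
\]
For the second claim, cut $Y_{[n]}$ into finitely many pieces at the endpoints of all the intervals. To the pieces $J$, assign independent finite random variables $Z_J$ with $H(Z_J)=|J|$. These exist because entropy on $N$ outcomes takes every value in $[0,\log_2 N]$. Then $A_j=(Z_J)_{J\subseteq Y_j}$ gives $H(A_S)=\sum_{J\subseteq Y_S}|J|=F(S)$.
\end{proof}

\section{Non-contextuality on the $n$-cycle}
\label{ncycle}

\begin{prop}[{Fritz and Chaves~\cite[Prop.~5.1]{FC}}]
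\label{main}
For $n\geq 3$, a partial polymatroid $f$ on $\Cn$ is non-contextual exactly when
\begin{equation}
\label{cycle}
f(i,i+1)+\sum_{j\neq i,\,i+1}f(j)\;\leq\;\sum_{j\neq i}f(j,j+1)\qquad\text{for all }i\in[n].
\end{equation}
\end{prop}

\begin{proof}
Necessity is the chain rule argument behind~\eqref{bc}. If a polymatroid $F$ extends $f$, then the basic inequalities give
\[
f(1,n)\leq F([n])=f(1)+\sum_{j=1}^{n-1}\big(F([j+1])-F([j])\big)\leq f(1)+\sum_{j=1}^{n-1}\big(f(j,j+1)-f(j)\big),
\]
where the last step uses $S=[j]$ and $T=\{j,j+1\}$. This is~\eqref{cycle} for $i=n$, and the other $i$ follow by rotating the labels.

For sufficiency, let $I_j=f(j)+f(j+1)-f(j,j+1)\geq 0$ be the mutual information on the $j$th edge. Rotate the labels so that $c:=I_n$ is the smallest of these numbers. For $j\in[n]$, define $X_j=[a_j,b_j)$ by
\[
a_j=\sum_{k=1}^{j-1}\big(f(k,k+1)-f(k+1)\big),\qquad b_j=a_j+f(j)-c.
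\]
For $1\leq j<n$, monotonicity of $f$ and minimality of $c$ give
\begin{align*}
a_{j+1}-a_j&=f(j,j+1)-f(j+1)\geq 0,\\
b_j-a_{j+1}&=I_j-c\geq 0,\\
b_{j+1}-b_j&=f(j,j+1)-f(j)\geq 0.
\end{align*}
Thus $a_j\leq a_{j+1}\leq b_j\leq b_{j+1}$. So every $X_j$ has length $f(j)-c$, and for $j<n$ the union $X_j\cup X_{j+1}=[a_j,b_{j+1})$ has length $f(j,j+1)-c$. For the remaining edge, substituting $c=f(1)+f(n)-f(1,n)$ into $b_1=f(1)-c$ yields
\begin{equation}
\label{gap}
a_n-b_1=\sum_{j=1}^{n-1}f(j,j+1)-\sum_{j=2}^{n-1}f(j)-f(1,n),
\end{equation}
which is non-negative by~\eqref{cycle} for $i=n$. Hence $X_1$ and $X_n$ are disjoint, and their union has length $f(1)+f(n)-2c=f(1,n)-c$.

We have shown that $\big|\bigcup_{j\in S}X_j\big|=f(S)-c$ for every non-empty $S\in\Cn$. All the $X_j$ lie in $[0,\infty)$, so the sets $Y_j=[-c,0)\cup X_j$ satisfy $|Y_S|=f(S)$ for every $S\in\Cn$. By lemma~\ref{length}, $S\mapsto|Y_S|$ is a polymatroid extending $f$.
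\end{proof}

\begin{ex}
\label{example}
On $\mathcal{C}_4$, let
\[
f(1)=f(3)=4,\quad f(2)=5,\quad f(4)=3,\qquad f(1,2)=f(2,3)=f(4,1)=6,\quad f(3,4)=5.
\]
Then $(I_1,I_2,I_3,I_4)=(3,3,2,1)$, so that $c=1$. The construction gives the intervals $[0,3)$, $[1,5)$, $[3,6)$ and $[5,7)$ of figure~\ref{windows}. For $i=4$, inequality~\eqref{cycle} reads $15\leq 17$, and its slack of $2$ appears as the gap between $X_1$ and $X_4$.
\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=.6cm]
\foreach \row/\lo/\hi in {1/0/3,2/1/5,3/3/6,4/5/7} {
  \node[anchor=east] at (-1.2,-\row) {$Y_{\row}$};
  \draw[fill=gray] (-1,-\row-.25) rectangle (0,-\row+.25);
  \draw[fill=lightgray] (\lo,-\row-.25) rectangle (\hi,-\row+.25);
}
\draw[dashed] (3,-1.25) -- (3,-4.25);
\draw[<->] (3,-4) -- (5,-4) node[midway,fill=white,inner sep=1pt] {\small gap};
\draw[->] (-1.3,-5) -- (7.5,-5);
\foreach \t in {-1,...,7} \draw (\t,-4.85) -- (\t,-5.15) node[below] {\small $\t$};
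\end{tikzpicture}
\caption{The extension in example~\ref{example}. Each $Y_j$ consists of the common part $[-c,0)$ (dark) and the interval $X_j$ (light).}
\label{windows}
\end{figure}

\begin{rem}
The sufficiency proof uses only one of the $n$ inequalities~\eqref{cycle}. To decide non-contextuality, it is therefore enough to test the inequality at any one edge of least mutual information.
\end{rem}

Because the extension comes from lemma~\ref{length}, it is realized by random variables. This holds exactly and for arbitrary real values, with no rescaling and no limit.

\begin{cor}[{cf.~\cite[Cor.~5.3]{FC}}]
\label{shannon}
For $n\geq 3$, every non-contextual partial polymatroid on $\Cn$ is the restriction of an entropic polymatroid. In particular, every valid linear inequality among the entropies $H(A_j)$ and $H(A_jA_{j+1})$ is Shannon-type.
\end{cor}

\begin{proof}
A non-contextual $f$ satisfies~\eqref{cycle}, so it has the extension $S\mapsto|Y_S|$ constructed above, which is entropic by lemma~\ref{length}. Thus every polymatroid agrees on $\Cn$ with an entropic one. An inequality which involves only sets in $\Cn$ and holds for entropies therefore holds for all polymatroids.
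\end{proof}

\subsection{Application to stationary processes}
Let $(A_j)_{j\in\Z}$ be stationary, with $h=H(A_1)<\infty$ and $d=H(A_2|A_1)$. As observed in~\cite[Sec.~5.1]{FC}, inequality~\eqref{bc} limits how fast correlations can decay:
\begin{equation}
\label{decay}
I(A_1:A_n)\geq\max\{0,\,h-(n-1)d\}.
\end{equation}
For any given $0\leq d\leq h$, a sliding window attains this bound for all $n$ at once. If $d=0$, take all $A_j$ equal to one variable of entropy $h$. If $d>0$, cut the line at the points of $d\Z\cup(h+d\Z)$, and attach independent variables $Z_J$ to the pieces as in lemma~\ref{length}, using the same distribution for pieces of the same length. Let $A_j$ list, from left to right, the $Z_J$ with $J\subseteq[jd,jd+h)$. Translation by $d$ preserves the cuts, so the process is stationary. The first and the $n$th window overlap in length $\max\{0,h-(n-1)d\}$, and this length is $I(A_1:A_n)$. The cases $n=1$ and $n=2$ confirm that $H(A_1)=h$ and $H(A_2|A_1)=d$.

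\section{Open problems}
\label{conclusion}

Our argument does not answer the following questions about graphs other than cycles.

\begin{enumerate}
\item Deleting the weakest edge of a cycle leaves a path, along which the intervals can be placed in order. Which other graphs admit an equally explicit extension formula?
\item Fritz and Chaves ask whether the second statement of corollary~\ref{shannon} holds for complete graphs. Lengths of unions cannot settle this. Indeed, let $A_1,A_2$ be independent fair bits, $A_3=A_1\oplus A_2$ and $A_4=(A_1,A_2)$. Reproducing the entropies of all singletons and pairs would require three disjoint sets of length $1$ inside a set of length $2$. What should take the place of intervals there?
\end{enumerate}

\end{document}
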